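\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\A}{{\bf a}}
\newcommand{\D}{\mathcal{D}^b}
\newcommand{\T}{\mathcal{T}}
\newcommand{\st}{\mathcal{O}}
\newcommand{\blo}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\REnd}{\operatorname{REnd}}
\title{Weighted Blowups at General Points and the Dimension of the Mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

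\begin{abstract}
We prove homological mirror symmetry for weighted blowups of a toric surface at any number of general points, with arbitrary weights. The mirror is an exact Lefschetz fibration of complex dimension four with a B-field, and the equivalence matches the semi-orthogonal decompositions on the two sides. With enough points (ten for the plane), no such mirror exists in smaller dimension.
\end{abstract}
\maketitle

\section{Introduction}

One form of Kontsevich's homological mirror symmetry (HMS) conjecture \cite{Kon} asks that the derived category $\D(\blo)$ of a smooth projective variety or stack be the derived directed Fukaya category $\D(Fuk(W))$ of a Lefschetz fibration $W$. A blowup adds exceptional objects to $\D(\blo)$, so it should add vanishing cycles to $W$. This paper constructs these cycles for weighted blowups of toric surfaces whose centers are not fixed by the torus, and determines how many dimensions they need.

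The first cases of HMS for surfaces were del Pezzo surfaces and weighted projective planes \cite{AKO1, AKO2, Ueda}. Kerr \cite{Kerr1} then considered the blowup of a toric Fano surface $X$ at a fixed point with weights $\A=(a_0,a_1)$. He wrote $\D(\blo)=\left<\D(X),\T\right>$ and identified $\T$ with the derived Fukaya category of the potential $W_\A=a_0z_0+a_1z_1-z_0^{a_0}z_1^{a_1}$, leaving aside the morphisms between the two pieces. He later extended this to all dimensions and to elementary flips \cite{Kerr2}, following the program of \cite{BDFKK, DKK}. HMS for toric varieties and stacks has been proved in \cite{Ab, FLTZ, Kuw, GPS2}. For non-toric surfaces, Hacking and Keating \cite{HK} and, in the orbifold case, Simeonov \cite{Sim} construct mirrors from an anticanonical cycle. All these constructions use an anticanonical divisor, which is mirror to the fiber of $W$. After ten general blowups of $\p^2$ there is no such divisor.

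Here $X$ is any smooth projective toric surface, with a toric chart $\aff^2$ and coordinates $x,y$. We blow up any finite set of points of the chart with distinct $x$-coordinates, with arbitrary weights at each point. We show that the resulting stack satisfies $\D(\blo)\simeq\D(Fuk(W))$ for an exact Lefschetz fibration $W$ of complex dimension four, equipped with a B-field (Theorem \ref{thm:mirror}). Each center contributes a group of vanishing cycles whose category is that of $W_\A$, and the B-field records the positions of the centers. The equivalence includes all morphisms between the pieces.

The two extra dimensions cannot be avoided. If the centers are general and sufficiently numerous, then $\D(\blo)$ does not even embed in the category of a Lefschetz fibration of dimension two or three (Theorem \ref{thm:obstruction}). Thus the least dimension of a mirror is exactly four, and for $\p^2$ this holds from ten points on (Theorem \ref{thm:sharp}). Our mirrors are specified by a fiber and vanishing cycles, as in \cite{HK, Sim}, and not by a Laurent polynomial. We do not treat infinitely near centers or two centers with the same $x$-coordinate, and we do not determine the least dimension for nine points in $\p^2$.

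In section 2 we describe $\D(\blo)$ as a gluing of $\D(X)$ with copies of Kerr's quiver algebra. Section 3 fixes our conventions for Fukaya categories and explains how constructible sheaves on a $3$-manifold produce vanishing cycles, using the work of Nadler and Zaslow \cite{NZ, Nad}.

In section 4 we build the mirror. The idea of raising the dimension by two comes from Seidel's suspension \cite{Susp} and from the mirrors of hypersurfaces in \cite{GKR, AAK}. A center on the toric boundary is modeled by explicit sheaves on a solid torus. It is moved off the boundary by a symmetry of the Legendrian $(2,4)$ torus link, of the kind studied by K\'alm\'an \cite{Kal}. A circle action then makes different centers orthogonal.

Section 5 proves the lower bound by varying the B-field on a fiber of real dimension four. A spherical object can survive only along a subgroup of the torus of B-fields, whereas for our surfaces the obstruction depends additively on its class. These facts conflict after reduction modulo a prime. A similar contrast between multiplicative and additive relations was found for plumbings by Etg\"u and Lekili \cite{EL}.

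\section{Weighted Projective Blowups at Several Points}
\subsection{The blowup and its quiver algebra}
Categories and functors are dg or $A_\infty$ throughout, and are defined over $\C$ unless stated otherwise. Let $X$ be a smooth projective toric surface with a toric chart $\aff^2=\operatorname{Spec}\C[x,y]$. Given $p=(\alpha,\beta)\in\aff^2$ and $\A=(a_0,a_1)\in\Z^2_{>0}$, put
$$u_0=x-\alpha,\qquad u_1=y-\beta,\qquad l=a_0+a_1.$$
Grade $S=\C[z_0,z_1,w]$ by $\deg z_i=a_i$ and $\deg w=-1$. The weighted blowup of the chart at $p$ is
$$\mathcal V=[(\operatorname{Spec}S\setminus\{z_0=z_1=0\})/\C^*]\longrightarrow\aff^2,\qquad u_i=z_iw^{a_i}.$$
This map is an isomorphism away from $E=\{w=0\}$. We can therefore blow up distinct points $p_1,\ldots,p_n$ with weights $\A_1,\ldots,\A_n$ and obtain $\pi:\blo\to X$. The blowup depends only on the filtration of $\widehat\st_p$ by weighted order, so multiplying $u_i$ by a unit does not change it.

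Let $\Lambda$ be the exterior algebra on generators $e_0,e_1$ of degree one. For $J\subset\{0,1\}$ write $e_J=\prod_{i\in J}e_i$ and $a_J=\sum_{i\in J}a_i$.

\begin{defn}
The category $\cA_\A$ has objects $1,\ldots,l-1$ and morphisms
$$\hom(j,k)=\operatorname{span}\{e_J: a_J\leq k-j\}\subset\Lambda,$$
composed in $\Lambda$. A functor $\cA_\A\to\D(X)$ is standard at $p$ if it is the inclusion $\cA_\A\to\Lambda$ followed by a tensor product of quasi-isomorphisms
$$\Lambda[e_0]\otimes\Lambda[e_1]\longrightarrow\REnd_{\aff^1}(\st_\alpha)\otimes\REnd_{\aff^1}(\st_\beta)=\REnd(\st_p).$$
\end{defn}

By Koszul duality, these quasi-isomorphisms amount to a choice of formal coordinate on each line. By \cite[Theorems 7 and 8]{Kerr1}, $\cA_\A$ is the directed Fukaya category of $W_\A$. We will recognize standard functors with the following lemma.

\begin{lem}\label{lem:pure}
Suppose a dg functor preserves an extra $\Z^2$-grading by weights, and induces on cohomology the inclusion $\cA_\A\to\Lambda$, with $e_0,e_1$ of weights $(1,0),(0,1)$. Then it is equal to this inclusion on any weight-graded minimal models.
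\end{lem}
\begin{proof}
On cohomology the degree equals the total weight. The product $\mu^d$ and the $d$-th term of the functor preserve weights and have degrees $2-d$ and $1-d$. They therefore vanish for $d\neq2$ and $d\neq1$ respectively.
\end{proof}

\subsection{Sheaves on the blowup}
Given functors $\phi_i:\cA_i\to\mathcal D$, their \emph{gluing} is the category containing $\mathcal D$ and the $\cA_i$ as full subcategories, with $\hom(G,T)=\hom_{\mathcal D}(G,\phi_iT)$ for $G\in\mathcal D$ and $T\in\cA_i$, and with no other morphisms. For each center let $\T_i$ be generated by $\st_E,\ldots,\st_E(l-2)$. The decomposition below is \cite[Theorem 2]{Kerr1}. We also need its gluing functors.

\begin{prop}\label{prop:glue}
There is a semi-orthogonal decomposition
\begin{equation}\label{eq:sod}
\D(\blo)=\left<\pi^*\D(X),\T_1,\ldots,\T_n\right>.
\end{equation}
For any functors $\cA_{\A_i}\to\D(X)$ which are standard at $p_i$, the triangulated envelope of their gluing is $\D(\blo)$, with $\cA_{\A_i}$ generating $\T_i$.
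\end{prop}
\begin{proof}
Objects supported on $E$ depend only on the formal neighborhood of $p$. So we may compute on $\mathcal V$, taking for $u_0,u_1$ the coordinates of the given functor. We have $R\Gamma(\st(k))=S_k$ for $k>-l$. Together with the Koszul complex of $z_0,z_1$, this shows that $\st\oplus\cdots\oplus\st(l-1)$ is a tilting bundle. We regard an object $G$ as a module with components $\RHom(\st(i),G)$ for $0\leq i<l$. The zeroth component is $\pi_*G$.

For $0\leq k<l$, let $Q_k$ be the module with $\C$ in the components $i\geq k$, on which $w$ acts by the identity and $z_0,z_1$ act by zero. It comes from the graded module $(S/(z_0,z_1))(k)$. Since $S_{-i}=w^iS_0$ for $i\geq0$, the modules given by $S(d)$ with $d\leq0$ are all isomorphic. The Koszul complex therefore gives a projective resolution of $Q_k$ with terms
\begin{equation}\label{eq:res}
\st(\max(k-a_J,0)),\qquad J\subset\{0,1\},
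\end{equation}
in degrees $-|J|$. For $k=0$ this is the Koszul complex of $u_0,u_1$, so $Q_0=\pi^*\st_p$. The inclusion $Q_k\subset Q_0$ lifts to the resolutions by powers of $w$.

Put $T_k=Q_0/Q_k$ for $1\leq k<l$. Then $\pi_*T_k=\st_p$, and $Q_0\to T_k$ is the counit of adjunction. When we map the resolutions into $T_k$, the differentials vanish, because their entries are divisible by $z_0$ or $z_1$. Hence $\Ext^\bullet(Q_0,T_k)\to\Ext^\bullet(Q_j,T_k)$ is the projection of $\Lambda$ onto the span of the $e_J$ with $a_J>j-k$. It follows that $\pi_*$ identifies $\Ext^\bullet(T_j,T_k)$ with the span of the $e_J$ with $a_J\leq j-k$. Everything is equivariant for the torus scaling $u_0$ and $u_1$. By Lemma \ref{lem:pure}, the objects $T_{l-1},\ldots,T_1$ form a copy of $\cA_\A$ on which $\pi_*$ is the standard functor.

The $T_k$ generate the same category as the simple modules in components $0,\ldots,l-2$, and so do $\st_E,\ldots,\st_E(l-2)$. These objects have zero last component and $\omega_{\mathcal V}=\st(1-l)$, so Serre duality gives semi-orthogonality in \eqref{eq:sod}. Together with $Q_0$ they generate all objects supported on $E$. The cone of $\pi^*\pi_*G\to G$ is supported on the exceptional divisors, so the decomposition is full. The description as a gluing now follows by adjunction.
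\end{proof}

\section{Lefschetz Fibrations and Constructible Sheaves}
\subsection{The directed Fukaya category}
\begin{defn}
A Lefschetz fibration $W$ of dimension $d\geq2$ consists of\\
(i) a Weinstein manifold $F$ of real dimension $2d-2$ with trivialized canonical bundle,\\
(ii) an ordered collection of graded exact Lagrangian spheres $V_1,\ldots,V_m\subset F$,\\
(iii) a B-field, that is, a $\C^*$-valued $2$-cocycle on $F$ with a trivialization on each $V_i$.
\end{defn}

These data describe an exact Lefschetz fibration over $\C$ with fiber $F$ and vanishing cycles $V_i$ \cite{Seid, GP}. The directed category $Fuk(W)$ has $\hom(V_i,V_j)$ equal to $CF^\bullet(V_i,V_j)$, $\C$ or $0$ according as $i<j$, $i=j$ or $i>j$. Each holomorphic polygon is weighted by the value of the B-field on it. We call $W$ a \emph{mirror} of $\blo$ if $\D(Fuk(W))\simeq\D(\blo)$. Without B-fields only countably many categories occur, while our blowups have moduli.

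The weight of a polygon is constant in families and multiplicative under gluing. The standard results on exact Fukaya categories therefore hold with a B-field, with the same proofs, and we use them in this form (compare \cite{AKO2, Lek}). We need the following three.

(F1) Hurwitz moves on the vanishing cycles realize mutations of the exceptional collection \cite[Section 17]{Seid}.

(F2) Every Lefschetz fibration has a suspension, of dimension one greater, with the same directed category \cite{Susp}.

(F3) Let $A=Fuk(W)$ and let $B$ be the full subcategory of the Fukaya category of $F$ on the $V_i$. The cone of $A\to B$ is quasi-isomorphic to $A^\vee[1-d]$ as an $A$-bimodule \cite{Susp}.

\subsection{Configurations of Lagrangian balls}
We pass freely between a Weinstein domain and its completion. Products of Lagrangians are made conical at infinity as in \cite{GPS1}.

Let $F$ be a Weinstein $6$-manifold with trivialized canonical bundle and a B-field. A \emph{configuration} in $F$ is an ordered collection of graded Lagrangian $3$-balls with pairwise disjoint Legendrian boundaries. Its directed category is defined as above, without wrapping. It is invariant under exact isotopies which keep the boundaries disjoint.

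\begin{lem}\label{lem:cap}
The directed category of a configuration is unchanged when Weinstein handles, possibly of Morse--Bott type, are attached away from the balls. It equals $Fuk(W)$ for a Lefschetz fibration $W$ of dimension four.
\end{lem}
\begin{proof}
By the integrated maximum principle \cite[Lemma 7.2]{AS}, a holomorphic polygon with corners in $F$ stays in $F$. This gives the first claim. For the second, attach a critical handle along the boundary of each ball. The ball and the core of its handle form a Lagrangian sphere. The cores are disjoint and the Liouville form vanishes on them, so the same principle applies. The trivialization and the B-field extend over these $3$-cells because their attaching spheres bound balls.
\end{proof}

\subsection{The case of a cotangent bundle}
Let $N_0=T^2\times(0,\infty)$, with coordinates $(\theta,\varphi,r)$. Viewing $(r,\theta)$ or $(r,\varphi)$ as polar coordinates embeds $N_0$ in an open solid torus, called $N_\theta$ or $N_\varphi$ respectively. Let $N$ be one of these three manifolds, and let $\xi:T^*N\to\R$ be the momentum of $\partial_\theta$.

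By a \emph{cell} we mean a compact subanalytic ball with corners in the universal cover of $N$, with some of its closed faces removed, whose interior embeds in $N$. We also allow products of intervals and points in $N_0$. A cell $U$ determines a sheaf $\C_U$ on $N$, namely the pushforward of its constant sheaf. An ordered collection of sheaves has a directed category, formed as for vanishing cycles.

We use the equivalence of \cite{NZ, Nad} between constructible sheaves on $N$ and the unwrapped Fukaya category of $T^*N$ (see also \cite{GPS2}). The stalks of the sheaf of a Lagrangian are its Floer complexes with the cotangent fibers. The singular support of this sheaf at infinity lies in the boundary of the Lagrangian.

\begin{lem}\label{lem:cells}
For any cells $U_1,\ldots,U_m$ there is a configuration $L_1,\ldots,L_m$ in $T^*N$ whose directed category is that of the sheaves $\C_{U_i}$. Moreover, we can arrange the following.\\
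(i) If $U_i$ is a product in $N_0$, then $L_i$ is a product of arcs.\\
(ii) If $U_i$ is invariant under $\partial_\theta$, then $L_i$ is invariant and lies in $\{\xi=0\}$.\\
(iii) If $N\neq N_\theta$ and $\xi$ does not change sign on the singular support of $\C_{U_i}$, then $L_i$ and its boundary miss $\{\xi=0\}$.
\end{lem}
\begin{proof}
Push the sheaves by the geodesic flow of an invariant metric \cite{GKS}, for small times $\epsilon_1\gg\cdots\gg\epsilon_m$. For products, push each factor separately. This is the perturbation which defines morphisms in \cite{NZ}. It preserves the directed category and makes the singular supports disjoint at infinity.

Before pushing, shrink each cell and round its corners on a much smaller scale, an edge between a retained and a removed face becoming a cusp edge. The singular supports then move within disjoint neighborhoods at infinity. By non-characteristic deformation \cite{KS}, the directed category is again unchanged.

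The singular support of a cell is locally a product of lines and L-shaped curves. Smoothing these gives an embedded Lagrangian ball, conical at infinity, which is a graph over the interior of the rounded cell. Its stalks and singular support identify its sheaf with that of the rounded cell. Let $L_i$ be its image under the flow.

These steps respect products, the symmetry $\partial_\theta$, and the conditions $\xi\geq0$ and $\xi\leq0$. In case (iii), $\theta$ lifts to a real function near the ball $L_i$. Multiply this lift by a positive invariant function which is homogeneous of degree one at infinity. A short flow of the resulting Hamiltonian makes the inequality strict.
\end{proof}

\section{Homological Mirror Symmetry in Dimension Four}
\subsection{The toric part}
We use the coherent-constructible correspondence \cite{FLTZ, Kuw}. For a toric orbifold surface this is a fully faithful functor from the derived category to constructible sheaves on $T^2$. It is compatible with products and with pullback by toric birational morphisms. It sends a nef line bundle, up to shift, to the pushforward of the constant sheaf on the relative interior of its polygon. The torus action corresponds to twisting by rank one local systems. We let $\theta,\varphi$ correspond to $x,y$, and regard a sheaf $G$ on $T^2$ as the sheaf $G\boxtimes\C_{(1,2)}$ on $N_0$.

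The convex completion of $T^*N_0$ is
$$F_0=T^*S^1\times P,\qquad P=T^*S^1\times\C,$$
where the first circle has coordinate $\theta$. By Lemma \ref{lem:cells}, the collection $\st,\st(1,0),\st(0,1),\st(1,1)$ on $\p^1\times\p^1$ gives a configuration $\cB$ in $F_0$. Up to small push-offs, the ball for $\st(i,j)$ is $\gamma_i\times K_j$, where
$$K_j=\gamma_j\times\delta_j\subset P.$$
Here $\delta_0,\delta_1$ are lines in $\C$ crossing once. The arcs $\gamma_0,\gamma_1$ join the two ends of the cylinder and cross at two points of the same degree. The corresponding points of $K_0\cap K_1$ represent the sections $1$ and $y$ of $\st(0,1)$.

We say that balls $L_1,\ldots,L_{l-1}$ \emph{realize} $(p,\A)$ if the directed category of $\cB,L_1,\ldots,L_{l-1}$ generates the gluing of $\cA_\A$ to $\D(\p^1\times\p^1)$ along a functor standard at $p$. This identification is required to extend the given one on $\cB$.

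\subsection{A center on the toric boundary}
On $\p^1$, the point $1$ corresponds to the constant sheaf on the circle, and the point $0$ to a half-open interval of full length. We take $\varphi\in\R/l\Z$, directed so that this interval is $[0,l)$.

Let $\Omega\subset\R^2$ be the disc $r<3$. Choose a non-increasing function $s=s(r)$, subanalytic and sufficiently differentiable, which equals $1$ near the origin, is positive for $r<1/2$ and vanishes for $r\geq1/2$. For $1\leq k\leq l-1$ define a cell of $N_\theta$ by
$$U_k=\{(z,\varphi)\in\Omega\times\R:\ k\,s(z)\leq\varphi<l+(k-a_1)\,s(z)\}.$$

\begin{prop}\label{prop:local}
The balls associated to $U_1,\ldots,U_{l-1}$ realize $((1,0),\A)$ in $T^*N_\theta$.
\end{prop}
\begin{proof}
For $1<r<2$ each $\C_{U_k}$ is pulled back from $\C_{S^1}\boxtimes\C_{[0,l)}$, which corresponds to $\st_{(1,0)}$ up to shift. By adjunction, the gluing functor is therefore restriction to the torus $r=3/2$. We must show that it is standard.

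For continuous functions $f,g$ on $\Omega$ we have
$$\Ext^\bullet(\C_{\{\varphi\geq f\}},\C_{\{\varphi\geq g\}})=H^\bullet(\Omega,\{g<f\}).$$
On the universal cover, $\C_{U_k}$ is the kernel of a surjection between two such sheaves. For $j\leq k$, the morphisms from $\C_{U_j}$ to $\C_{U_k}$ are a sum over the translates $U_k+\nu l$. For $\nu\geq1$ all four sets $\{g<f\}$ are empty, and for $\nu\leq-2$ they are all of $\Omega$, so these translates contribute nothing. The translates $\nu=0$ and $\nu=-1$ give
\begin{align*}
\Ext^\bullet(\C_{U_j},\C_{U_k})={}&H^\bullet\big(\{(k-j+a_1)s<l\}\big)\\
&\oplus H^\bullet\big(\Omega,\{(k-j-a_1)s<0\}\big)[-1].
\end{align*}
The first set is the disc $\Omega$ if $k-j<a_0$ and is an outer annulus otherwise. The second is a smaller disc if $k-j<a_1$ and is empty otherwise. On the torus $r=3/2$ the same computation gives
$$\Lambda=H^\bullet(S^1)\oplus e_1H^\bullet(S^1),\qquad e_0=d\theta.$$
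So restriction is injective. Its image is spanned by $1$, by $e_0$ if $k-j\geq a_0$, and by $e_1$ if $k-j\geq a_1$. Since $k-j<l$, this is $\hom(j,k)$ in $\cA_\A$.

It remains to find the weights required by Lemma \ref{lem:pure}. One of them is $-\nu$. For the other, note that our sheaves are pulled back along the map $q$ which forgets $\theta$. Their morphisms can thus be computed on the $(r,\varphi)$-cylinder with coefficients in $Rq_*\C$. As a sheaf of algebras, $Rq_*\C$ is quasi-isomorphic to the subalgebra $\C\oplus\C_{\{r>0\}}d\theta$ of the de Rham complex, and we give $d\theta$ weight one. Restriction preserves both weights, and on the torus they come from the two tensor factors.
\end{proof}

The manifold $T^*N_\theta$ is obtained from $F_0$ by attaching a Morse--Bott handle $H$ with core $D^2\times S^1$. It is attached along $S^1\times\lambda$, for a Legendrian knot $\lambda\subset\partial P$. By Lemma \ref{lem:cells}(ii), the balls of Proposition \ref{prop:local} meet $F_0$ in $S^1\times G_k$, where $S^1$ is the zero section and the $G_k\subset P$ are Lagrangian surfaces.

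\subsection{Moving the center}
The torus action will not move $(1,0)$ off the line $y=0$. The next lemma supplies a symmetry which does.

\begin{lem}\label{lem:slide}
One can attach a Weinstein $2$-handle $h$ to $P$, away from $K_0\cup K_1$ and compatibly with gradings, so that $P\cup h\cong\C^2$. There is a symplectomorphism $\Phi$ of $P\cup h$, conical at infinity, such that\\
(i) $\Phi(K_j)$ is isotopic to $K_j$ by a compactly supported Hamiltonian isotopy,\\
(ii) the induced automorphism of $HF^\bullet(K_0,K_1)$ sends $y$ to $c_0+c_1y$ with $c_0c_1\neq0$.
\end{lem}
\begin{proof}
The cylinder is a regular neighborhood of $\gamma_0\cup\gamma_1$. It consists of two discs around the crossings, joined by one band along each arc. Hence $(P;K_0,K_1)$ consists of two copies of $(\C^2;\R^2,i\R^2)$ joined by two Weinstein $1$-handles. One forms the boundary connected sum of the real planes, and the other that of the imaginary planes. Up to deformation there are two such plumbings. Ours is the one in which the two intersection points have the same sign.

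Let $\mathcal L_j\subset S^3$ be the Legendrian link whose front is a pair of nested eyes with upper strands crossing $j$ times. The boundary of $\R^2\cup i\R^2$ is $\mathcal L_2$. After the first $1$-handle the front has one large eye and two small ones, and joining the adjacent cusps of the small eyes produces $\mathcal L_4$. Such a band sum is effected by a Weinstein $1$-handle containing the band, followed by a cancelling $2$-handle attached away from the link. This is the construction used in \cite{CET} to show that decomposable Lagrangians are regular. Thus $\C^2=P'\cup h$, where $P'$ is one of the two plumbings and its two discs have boundary $\mathcal L_4$.

The link $\mathcal L_4$ is Legendrian isotopic to the satellite of the standard unknot by the positive $2$-braid with six crossings \cite[Section 2]{CN}. This satellite bounds the union of $\R^2$ and the graph of $df$, where $f$ equals $\epsilon\rho^2\cos3\psi$ in polar coordinates $(\rho,\psi)$ outside a compact set. We take $f$ invariant under rotation by $2\pi/3$. A Lagrangian disc filling the standard unknot is unique up to compactly supported Hamiltonian isotopy \cite{EP}. So, after an ambient isotopy, our two discs are compactly isotopic to $\R^2$ and the graph of $df$. Their Floer cohomology is
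$$H^\bullet(\R^2,\{f\ll0\}).$$
The set $\{f\ll0\}$ has three contractible components, so this group has rank two and lies in a single degree. The two intersection points therefore have the same degree. This shows that $P'=P$, with the same grading.

The rotation by $2\pi/3$ and its powers satisfy (i). Up to sign, it acts on the Floer cohomology as the irreducible two-dimensional rational representation of $\Z/3$. It therefore permutes the rational lines in orbits of length three. The orbit of the line spanned by $y$ contains a line spanned by neither $1$ nor $y$, and the corresponding power of the rotation satisfies (ii).
\end{proof}

\begin{prop}\label{prop:move}
Let $p=(\alpha,\beta)$ with $\alpha\neq0$. There is a Legendrian knot $\lambda_p\subset\partial(P\cup h)$ with the following property. Let $F_p$ be obtained from $T^*S^1\times(P\cup h)$ by attaching $H$ along $S^1\times\lambda_p$. Then, for a B-field in $H^2(F_p,F_0;\C^*)$, the pair $(p,\A)$ is realized in $F_p$ by $\partial_\theta$-invariant balls $L_{p,k}$, which have the form $S^1\times G_{p,k}$ outside $H$.
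\end{prop}
\begin{proof}
By general position, $h$ may be attached away from $\lambda$ and the curves $\partial G_k$. By Lemma \ref{lem:cap}, attaching $T^*S^1\times h$ to $T^*N_\theta$ does not change the category in Proposition \ref{prop:local}.

If $\beta\neq0$, put $\lambda_p=\Phi(\lambda)$ and $G_{p,k}=\Phi(G_k)$. We obtain an isomorphic configuration, with $\gamma_i\times\Phi(K_j)$ in place of $\gamma_i\times K_j$. Now move $\Phi(K_j)$ back to $K_j$. This isotopy has compact support, so the boundaries of the products stay disjoint from each other, from the $L_{p,k}$ and from $S^1\times\lambda_p$. The category of $\cB$ lies in degree zero, so the automorphism induced on it is determined by its action on cohomology. By the K\"unneth formula, it comes from the M\"obius transformation of the second factor of $\p^1\times\p^1$ given by Lemma \ref{lem:slide}(ii). Such a transformation carries standard functors to standard functors. The new balls therefore realize $((1,\beta_0),\A)$, where $\beta_0=-c_0/c_1\in\C^*$. If $\beta=0$, we use the identity in place of $\Phi$ and put $\beta_0=0$.

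The space $F_p$ is the homotopy pushout of the two projections $S^1\leftarrow T^2\to S^1$, so it is homotopy equivalent to $S^3$. Hence
$$H^2(F_p,F_0;\C^*)=H^1(F_0;\C^*)=(\C^*)^2.$$
Such a B-field is trivial on $F_p$, and its trivialization differs over $F_0$ from the given one by the corresponding local system. Its only effect is to twist the identification on $\cB$ by an element of the torus. We choose an element which takes $(1,\beta_0)$ to $p$.
\end{proof}

With this choice, the B-field has the value $\alpha^{\pm1}$ on a disc in $F_p$ bounded by the $\theta$-circle of $F_0$. The sign of the exponent does not depend on $p$.

\subsection{The mirror fibration}
\begin{thm}\label{thm:mirror}
Let $X$ be a smooth projective toric surface, and let $p_1,\ldots,p_n$ be points of a toric chart with distinct $x$-coordinates. For any weights $\A_1,\ldots,\A_n$, the weighted blowup $\blo$ has a mirror $W$ of dimension four. The vanishing cycles fall into consecutive groups which generate the pieces of \eqref{eq:sod}. The directed category of the group for $p_i$ is $\cA_{\A_i}$, the directed Fukaya category of $W_{\A_i}$.
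\end{thm}
\begin{proof}
In the first four steps we assume that $X$ is obtained from $\p^1\times\p^1$ by blowing up fixed points outside the chart.
\\[6pt]
{\it Step 1}: The balls for $X$.

A full exceptional collection on $X$ consists of our four line bundles, followed by the pullbacks of the structure sheaves of the successive exceptional curves. Each of the latter corresponds to the triangle cut from a corner of a polygon by the blowup. Its singular support lies, up to sign, in the cone of the point blown up, and hence in a quadrant. By Lemma \ref{lem:cells}, $\cB$ extends to a configuration $\cB\cup\cN$ in $F_0$ which generates $\D(X)$, and the balls of $\cN$ miss $\{\xi=0\}$.
\\[6pt]
{\it Step 2}: A center on the line $x=0$.

There is at most one such center $p$. Suppose it is the origin. Then the blowup is toric, and $\st(k)$ corresponds over the chart to the polygon $\{m_0,m_1>0,\ a_0m_0+a_1m_1>k\}$. By the resolution \eqref{eq:res}, $T_k$ corresponds to
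$$\{m\in(0,1]^2:\ a_0m_0+a_1m_1\leq k\}.$$
These sheaves have singular support in a quadrant, and we put $F_p=F_0$.

Suppose instead that $p=(0,\beta)$ with $\beta\neq0$. We use Proposition \ref{prop:local} with the roles of $x$ and $y$ exchanged. Here $F_p=T^*N_\varphi$ is the product of $T^*S^1$ with the union of $P$ and a $2$-handle. A B-field on this handle moves $(0,1)$ to $p$, as in Proposition \ref{prop:move}.

In both cases Lemma \ref{lem:cells}(iii) gives balls which realize $(p,\A)$ and miss $\{\xi=0\}$. Their Floer cohomology with $\cN$ vanishes, since the corresponding coherent sheaves have disjoint supports.
\\[6pt]
{\it Step 3}: Attaching all the handles.

For each remaining center $p$, take the data of Proposition \ref{prop:move}, using its own copy $h_p$ of $h$. We attach all the $2$-handles to $P$ along disjoint Legendrian push-offs of their attaching circles.

The category for $p$ is unchanged if $\lambda_p$ and the $G_{p,k}$ are moved by a Hamiltonian isotopy of $P\cup h_p$ which is conical at infinity and stationary near $\partial K_0\cup\partial K_1$. Legendrian curves in a contact $3$-manifold are generically disjoint, and handles may be taken thin. So we may assume that $\lambda_p$ and $\partial G_{p,k}$ miss the handles and the curves $\partial G_{q,j}$ belonging to any $q\neq p$. We may also assume that $G_{p,k}$ is transverse to $G_{q,j}$.

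Let $F$ be the result of attaching all the handles to $F_0$. Their attaching loci lie in $\{\xi=0\}$, so they miss $\cN$. The manifold $F$ is the union of the $F_p$ along $F_0$, and the trivializations of the canonical bundle and the B-fields fit together. It is obtained from each $F_p$ by attaching handles away from $\cB$ and from the balls for $p$. By Lemma \ref{lem:cap}, these balls still realize $(p,\A)$, and $\cB\cup\cN$ still generates $\D(X)$.
\\[6pt]
{\it Step 4}: Orthogonality.

The balls of Step 3 lie in $\{\xi=0\}$, so they are disjoint from $\cN$ and from the balls of Step 2. Let $p\neq q$ be two centers from Step 3. Then $L_{p,k}$ and $L_{q,j}$ meet cleanly in $F_0$ along the finitely many circles $S^1\times(G_{p,k}\cap G_{q,j})$.

The local Floer cohomology of such a circle is its cohomology with coefficients in a rank one local system \cite{Poz}. In each ball the circle is an orbit of a rotation, so the two spin structures agree along it. The holonomy is therefore the value of the B-field on the sphere formed by a disc in each ball. This value is $(x(p)/x(q))^{\pm1}\neq1$, so the local groups vanish. The action filtration gives $HF^\bullet(L_{p,k},L_{q,j})=0$.

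The directed category of the whole configuration is thus the gluing to $\cB$ of mutually orthogonal groups, each of which we have identified. By Proposition \ref{prop:glue} it generates $\D(\blo)$. Lemma \ref{lem:cap} turns the configuration into the required fibration.
\\[6pt]
{\it Step 5}: General toric surfaces.

Choose a smooth toric surface $\tilde X$ dominating $X$ and $\p^1\times\p^1$ and isomorphic to both over the chart. Both maps are compositions of blowups of fixed points, and the theorem holds for $\tilde X$.

If $D_1,\ldots,D_m$ are the boundary curves of a smooth projective toric surface in cyclic order and $\mathcal M$ is a line bundle, then
$$\mathcal M,\ \mathcal M(D_1),\ \ldots,\ \mathcal M(D_1+\cdots+D_{m-1})$$
is a full exceptional collection \cite{HP}, which we call toric. Mutating the first object to the end rotates the numbering of the curves. If $D_{m-1}$ is a $(-1)$-curve, mutating the last pair gives $\mathcal M$ tensored with the pullback of a toric collection on the blowdown, followed by $\mathcal M|_{D_{m-1}}$.

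One mutation makes our collection on $\p^1\times\p^1$ toric. Reversing the moves above, we mutate the collection of Step 1 to a toric collection on $\tilde X$. We then mutate until it begins with the pullback of a toric collection on $X$, twisted by a line bundle. By (F1) all of this is achieved by Hurwitz moves. Delete the other vanishing cycles belonging to $\tilde X$. The line bundle is trivial near the centers, so the remaining cycles generate a copy of $\D(\blo)$ with the decomposition \eqref{eq:sod}.
\end{proof}

Any finite subset of $\p^2$ has distinct $x$-coordinates in suitable affine coordinates. This gives the following.

\begin{cor}
The blowup of $\p^2$ at any finite set of distinct points has a mirror of dimension four.
\end{cor}

{\it Note}: In particular, Krah's phantom on the blowup of $\p^2$ at ten points \cite{Krah} is an admissible subcategory of $\D(Fuk(W))$ for such a fibration $W$.

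\section{The Obstruction in Dimension Three}
\subsection{A constraint on holonomies}
Let $F$ be a Weinstein $4$-manifold with trivialized canonical bundle and a B-field. After deformation, $F$ is itself the total space of a Lefschetz fibration \cite{GP}. Call its fiber $\Sigma$ and its vanishing cycles $c_1,\ldots,c_r$. After stabilizing we may assume $\chi(\Sigma)<0$, and we fix an ideal triangulation of $\Sigma$ by arcs.

For a commutative ring $R$ and $t\in(R^\times)^r$, let $\cC_t$ be the directed category over $R$ of the curves $c_j$ with local systems of holonomy $t_j$. A twisted complex $Z$ over $\cC_t$ has a class $[Z]\in\Z^r$. We call $Z$ \emph{closed} if $CF^\bullet(a,Z)$ is acyclic for every arc $a$ of the triangulation.

Since $F$ is obtained from $\Sigma\times\C$ by attaching $r$ two-handles, its B-field is represented by some $t^0\in(\C^*)^r$. By \cite[Section 18]{Seid}, the Fukaya category of closed exact Lagrangians in $F$ embeds fully faithfully in twisted complexes over $\cC_{t^0}$. The image consists of closed complexes. Indeed, $CF^\bullet(a,-)$ computes, up to shift, morphisms in $F$ with the product of $a$ and a small arc around the fiber at infinity \cite{GPS1}. This Lagrangian misses any given compact set.

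The following lemma is a version of Abouzaid's holonomy invariant \cite{AbS} and of Leverson's product formula for augmentations \cite{Lev}.

\begin{lem}\label{lem:hol}
If $R$ is a field and $Z$ is a closed twisted complex over $\cC_t$ of class $v$, then $t^{2v}=1$.
\end{lem}
\begin{proof}
The canonical bundle of $\Sigma$ is trivialized, so a grading orients a curve, and the shift reverses this orientation. The three sides of a triangle $\Delta$ form an exact triangle in the wrapped Fukaya category of $\Sigma$ \cite[Section 3]{HKK}. For any twisted complex $Z$ we thus obtain an acyclic complex $C_\Delta(Z)$. It is filtered, and its graded pieces are the complexes $CF^\bullet(a,Z)$ of the three sides with their boundary orientations. Intersection points provide bases. Let $\tau(Z)\in R^\times/\pm1$ be the product over $\Delta$ of the torsions of these based complexes.

Torsion is multiplicative for filtrations with acyclic quotients. Suppose $Z$ is closed and filter by the sides. Every arc occurs twice with opposite orientations, so $\tau(Z)=1$. Filtering $Z$ by the curves $c_j$ instead gives $\tau(Z)=\prod_j\tau(c_j)^{v_j}$.

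After an isotopy, each segment of $c_j$ in a triangle joins two different sides. Then $C_\Delta(c_j)$ is a sum of two-term complexes, one for each segment, whose differential is parallel transport up to sign. All entry points have one parity and all exit points the other. The torsions therefore multiply to the holonomy, and $\tau(c_j)=t_j$ for the appropriate convention. Hence $t^v=\pm1$.
\end{proof}

\subsection{An additive obstruction}
Let $Y$ be a smooth projective surface over an algebraically closed field $\Bbbk$, with canonical bundle $K$ and a full exceptional collection. Let $A$ be the minimal directed category of this collection, and put $M=A^\vee[-2]$. Bimodules over $A$ are objects of the derived category of $Y\times Y$, and by Serre duality $M$ corresponds to $\Delta_*K$. Write $HH^j(Y,K^{-w})=\Ext^j(\Delta_*K^w,\Delta_*\st)$. We will assume
\begin{equation}\label{eq:van}
HH^1(Y,\st)=0,\qquad HH^j(Y,K^{-w})=0\quad\text{for } w\geq1,\ j\leq2-w.
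\end{equation}
Groups of negative degree always vanish, so these are finitely many conditions.

Let $R=\Bbbk[[h_1,\ldots,h_r]]$, with maximal ideal $\m$. A \emph{curved deformation} of an $A_\infty$-category over $R$ may have a curvature term with coefficients in $\m$. A twisted complex \emph{survives} over a quotient of $R$ if its differential lifts to a solution of the Maurer--Cartan equation over that quotient. All structures are taken strictly unital.

\begin{prop}\label{prop:add}
Assume \eqref{eq:van}. Let $A\to B$ be a functor, bijective on objects, whose cone is quasi-isomorphic to $M$ as an $A$-bimodule. For every curved deformation of $B$ over $R$ there is an additive map $f:K_0(Y)\to\m$ such that the image of each exceptional object $G\in\D(Y)$ survives over $R/(f[G])$.
\end{prop}
\begin{proof}
By the exceptionality of the collection, $A\to B$ is injective on cohomology. Passing to a minimal model, we may take $B=A\oplus M$, with $A$ a subcategory and $M$ the quotient bimodule. Curved deformations transfer to this model by homological perturbation.
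\\[6pt]
{\it Step 1}: A normal form.

We grade Hochschild cochains by weight, as in Seidel's theory of noncommutative divisors \cite{Div}. The weight is the number of inputs from $M$, less one if the output is in $M$. The structure of $B$ is that of the trivial extension $B_0$ plus terms of positive weight.

In weight $w$, the Hochschild complex of $B_0$ has a subcomplex of $M$-valued cochains, with quotient the $A$-valued ones. These are the bar complexes for the bimodule morphisms $\RHom(M[1]^{\otimes(w+1)},M)$ and $\RHom(M[1]^{\otimes w},A)$. In degree two their cohomologies are $HH^{1-w}(Y,K^{-w})$ and $HH^{2-w}(Y,K^{-w})$. By \eqref{eq:van}, $HH^2(B_0)$ vanishes in positive weights. The terms of positive weight in $B$ can therefore be removed one weight at a time by formal diffeomorphisms, and we may assume $B=B_0$.

Write the deformed structure as $\mu_0+\eta$, so that $\partial\eta+\eta\circ\eta=0$. Suppose the part $\eta_+$ of positive weight vanishes modulo $\m^j$. A composition of terms of weight at most zero has weight at most zero, so $\partial\eta_+\equiv0$ modulo $\m^{j+1}$. Thus $\eta_+$ is a coboundary modulo $\m^{j+1}$, and a formal diffeomorphism removes it to this order. No division by integers is needed. In the limit only the weights $0$ and $-1$ remain.

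The part of weight zero consists of a deformation $A_R$ of $A$ and a bimodule $M_R$ deforming $M$. Here $A_R$ has no curvature, since $A$ is directed. The part of weight $-1$ is a Hochschild $2$-cocycle $\kappa$ of $A_R$ with values in $M_R$. Since $\Ext^1(M,M)=HH^1(Y,\st)=0$, the bimodule $M$ has at most one deformation over $A_R$. So we may take $M_R=A_R^\vee[-2]$.
\\[6pt]
{\it Step 2}: The obstruction.

Represent $G$ by a twisted complex over $A$. As $\Ext^2(G,G)=0$, it lifts to a twisted complex $G_R$ over $A_R$, with differential $\delta$. For $\epsilon\in\m M_R^1(G_R,G_R)$, the Maurer--Cartan equation for $\delta+\epsilon$ reads
$$\sum_{d\geq0}\kappa^d(\delta,\ldots,\delta)+\mu^1(\epsilon)=0.$$
There are no terms of higher order in $\epsilon$, since these would have positive weight.

The complex $M_R(G_R,G_R)$ is homotopy equivalent to $R[-2]$, by evaluation on the identity of $G_R$. So the equation can be solved modulo the value of the sum on that identity. Because $A$ is directed, only $\kappa^0$ contributes to this value. The value is thus $\sum_i n_if_i$, where $f_i\in\m$ is the curvature of the $i$-th object and the $n_i$ are the coordinates of $[G]$ in $K_0(Y)$. This defines $f$.
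\end{proof}

\subsection{The least dimension of a mirror}
\begin{thm}\label{thm:obstruction}
Let $Y$ be a smooth complex projective surface with a full exceptional collection, and suppose
\begin{equation}\label{eq:van2}
H^0(T_Y)=H^0(T_Y\otimes K^{-1})=H^1(K^{-1})=H^0(K^{-2})=0.
\end{equation}
Then there is no fully faithful functor $\D(Y)\to\D(Fuk(W))$ with $W$ of dimension two or three.
\end{thm}
\begin{proof}
The full exceptional collection forces $H^1(\st)=H^2(\st)=0$, and $H^0(K^{-2})=0$ implies $H^0(K^{-1})=0$. The Hochschild--Kostant--Rosenberg theorem then gives \eqref{eq:van}.

By (F2) we may assume that $W$ has dimension three, and we apply section 5.1 to its fiber $F$. Composing the embedding with the functor to the Fukaya category of $F$, we obtain a functor $\rho$ from $\D(Y)$ to closed twisted complexes over $\cC_{t^0}$. Let $B$ be the full subcategory on the image of the exceptional collection. Restricting (F3) along the embedding shows that the cone of $A\to B$ is $M$.

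Since $A$ and $\cC_{t^0}$ are directed, the functor $\rho|_A$, this quasi-isomorphism of bimodules, and contracting homotopies for the arcs involve finitely many constants. They are defined over a finitely generated subring of $\C$, together with $t^0$, the surface and its full exceptional collection. After localizing this ring, we specialize to an algebraically closed field $\Bbbk$ of characteristic $p>2$. The statements above, including \eqref{eq:van} and $H^1(\st)=H^2(\st)=0$, continue to hold over $\Bbbk$.

Let $R$ be the completed local ring of $(\Bbbk^\times)^r$ at $t^0$, with tautological point $t$. Lifting the differentials of the objects of $B$ arbitrarily to $\cC_t$ gives a curved deformation of $B$. Let $f$ be the map of Proposition \ref{prop:add}. Choose an ample line bundle $\mathcal H$. In $K_0(Y)$ we have $([\mathcal H]-1)^3=0$, so
$$[\mathcal H^p]-1\equiv([\mathcal H]-1)^p=0\pmod p.$$
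Hence $f[\st]=f[\mathcal H^p]$. Let $\mathfrak q\subset R$ be a minimal prime containing this element. It has height at most one.

Both $\rho(\st)$ and $\rho(\mathcal H^p)$ survive over $R/\mathfrak q$. The deformed complexes are closed by Nakayama's lemma, and they have the same classes $v,v'\in\Z^r$ as before. Applying Lemma \ref{lem:hol} over the fraction field of $R/\mathfrak q$ gives
$$t^{2v}-1\in\mathfrak q,\qquad t^{2v'}-1\in\mathfrak q.$$
On the other hand, $\chi(\rho G,\rho G')=\chi(G,G')+\chi(G',G)$. By Riemann--Roch, the Euler form on $v,v'$ has matrix
$$\begin{pmatrix}2&2+p^2c_1(\mathcal H)^2\\2+p^2c_1(\mathcal H)^2&2\end{pmatrix},$$
which is nonsingular over $\mathbb Q$. So $v$ and $v'$ are linearly independent, and $t^{2v}=t^{2v'}=1$ defines a subgroup of codimension two. This contradicts the bound on the height of $\mathfrak q$.
\end{proof}

\begin{lem}\label{lem:ten}
The blowup $Y$ of $\p^2$ at ten general points satisfies \eqref{eq:van2}.
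\end{lem}
\begin{proof}
Let $C$ be the strict transform of the smooth cubic through the first nine points. It misses the tenth exceptional curve $E_{10}$, and $K^{-1}=\st(C-E_{10})$. The normal bundle $\nu$ of $C$ has degree zero, and $\nu^2$ is nontrivial for general points.

It follows that $H^0(\st(2C))$ is spanned by the canonical section, which does not vanish on $E_{10}$. So $K^{-2}$ and $K^{-1}$ have no sections. As $\chi(K^{-1})=K^2+1=0$, we also get $H^1(K^{-1})=0$. Four general points already force $H^0(T_Y)=0$. Finally, $T_Y(C)|_C$ is an extension of $\nu^2$ by $\nu$, so
$$H^0(T_Y\otimes K^{-1})\subset H^0(T_Y(C))=H^0(T_Y)=0.$$
\end{proof}

We can now combine the two bounds.

\begin{thm}\label{thm:sharp}
For every smooth projective toric surface $X$ there is an integer $n_0$ with the following property. If $\blo$ is the blowup of $X$ at $n\geq n_0$ general points, with arbitrary weights, then the least dimension of a mirror of $\blo$ is four. For $X=\p^2$ one can take $n_0=10$.
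\end{thm}
\begin{proof}
Theorem \ref{thm:mirror} gives a mirror of dimension four. By Proposition \ref{prop:glue}, the subcategory of $\D(\blo)$ generated by $\D(X)$ and one object of each $\cA_{\A_i}$ is the derived category of the ordinary blowup $X'$ at the same points.

Either $X=\p^2$, or $X$ dominates a Hirzebruch surface. In the second case, elementary transformations show that finitely many general blowups of $X$ give a surface dominating $\p^2$. With ten further general points, $X'$ dominates a surface $Y$ as in Lemma \ref{lem:ten}. Then $\D(Y)$ embeds in $\D(\blo)$, and Theorem \ref{thm:obstruction} excludes dimensions two and three.
\end{proof}

\end{document}
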